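\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{crl}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ot}{\otimes}
\newcommand{\act}{\triangleright}
\newcommand{\End}{\mathrm{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\Large\textbf{$K$-matrices for quasi-classical $R$-matrices}}
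\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the reflection equation has an invertible solution for every quasi-classical $R$-matrix with parity symmetry, and that the twisted reflection equation has one for every quasi-classical $R$-matrix with $PT$-symmetry. Both solutions come from a single recursion, which uses only the matrix $R$. When $R$ is algebraic, we obtain rational solutions for all but finitely many values of the deformation parameter. We also construct a universal $K$-matrix for every quasitriangular Lie bialgebra with an involution that flips its classical $r$-matrix.
\end{abstract}

\tableofcontents

\section{Introduction}

An integrable model with a boundary is built from two matrices: a solution $R$ of the Yang--Baxter equation and a solution $K$ of the reflection equation of I.~Cherednik \cite{Ch} and E.~Sklyanin \cite{Sk}. The same data define coideal subalgebras of quantum groups, such as the twisted Yangians of G.~Olshanskii \cite{Ol}, for which the reflection equation takes a twisted form. Among Sklyanin's assumptions is that $R$ does not change when its two tensor factors are exchanged ($P$-symmetry). L.~Mezincescu and R.~Nepomechie \cite{MN1} combined the exchange with a transposition ($PT$-symmetry). All these constructions take $K$ as given. The equations for its entries are heavily overdetermined, and the question of whether they have an invertible solution has been answered for one family of $R$-matrices at a time.

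Rational solutions have been obtained from twisted Yangian symmetry, see \cite{DMS,Go}, and the relevant coideal subalgebras of Yangians were recently classified by K.~Lu \cite{Lu}. Solutions for Belavin's elliptic $R$-matrix were found by Y.~Komori and K.~Hikami \cite{KH}. The most general results concern Drinfeld--Jimbo quantum groups. Universal $K$-matrices were constructed in finite type by H.~Bao and W.~Wang \cite{BW} and by M.~Balagovi\'c and S.~Kolb \cite{BK}, and in Kac--Moody type by A.~Appel and B.~Vlaar \cite{AV1}; there is an extension to Nichols algebras of diagonal type \cite{KY}. In \cite{AV2}, where the systematic construction of $K$-matrices is described as a central problem of the subject, Appel and Vlaar solved it for irreducible finite-dimensional modules over quantum affine algebras; see also \cite{ALPV}. These results rest on Chevalley generators and a triangular decomposition. For a general quasitriangular Hopf algebra there are universal solutions with operator entries \cite{DKM,Mu}, but a scalar solution requires a character of the resulting algebra.

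The situation is different for the Yang--Baxter equation itself. Answering a question of V.~Drinfeld \cite{Dr}, P.~Etingof and D.~Kazhdan \cite{EK} quantized all classical $r$-matrices at once, without any structure theory. To our knowledge, no existence theorem of this generality has been available for the reflection equation. (For recent work on its classical version in the setting of quasitriangular Lie bialgebras, see \cite{BL}.)

In this paper we settle the existence problem for all quasi-classical $R$-matrices, $R=I+O(\hbar)$, that have one of the two symmetries above. The spectral parameter may range over any variety, so constant, rational, trigonometric and elliptic $R$-matrices are treated together with those that are not of difference form. We assume neither unitarity nor crossing symmetry, and no quantum group needs to be known.

Our starting point is the work of N.~Guay and V.~Regelskis \cite{GR} on twisted Yangians of types B, C, D. Extending a method of \cite{MNO}, they contract the reflection equation with a one-dimensional projector. Up to a central factor, this produces a \emph{symmetry relation}, a linear relation between $K(u)$ and $K(\kappa-u)$, which corresponds to the boundary crossing relation of \cite{GZ}. Combined with unitarity, it expresses $K(u-\kappa)^{-1}$ linearly through $K(u)$. We run their argument backwards. We take the contracted equation as the definition of $K$, and we solve it in the way that the scalar equation $y(u)\,y(u+\kappa)=z(u)$ is solved in \cite{AMR,GR}. The reflection equation then follows from the uniqueness of the solution. A general $R$-matrix has no parameter $\kappa$, so we replace the shift by $\kappa$ with the composite of two inversions. This composite is familiar as the square of the antipode, and as a discrete symmetry of vertex models \cite{BMV}.

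In Section \ref{S:R} we bring the two reflection equations to a common form. In Section \ref{S:contr} we solve the contraction equation in an arbitrary associative algebra and show that its solution respects fusion: see Theorem \ref{T:fusion}. The existence of $K$-matrices is proved in Section \ref{S:K}, first as power series in $\hbar$ (Theorem \ref{T:formal}) and then as rational functions at numerical values of the deformation parameter (Theorem \ref{T:rational}). Proposition \ref{P:sharp} shows that existence can fail without the symmetry, and also without quasi-classicality. In Section \ref{S:univ} we equip the Etingof--Kazhdan quantization with a universal $K$-matrix (Theorem \ref{T:EK}). This applies, for example, to the non-standard quantum groups attached to symmetric Belavin--Drinfeld triples.

The scope of these results should be made clear. We construct one distinguished $K$-matrix for each symmetry of $R$, and we do not claim that every solution of the classical reflection equation can be quantized. For Drinfeld--Jimbo quantum groups, our hypothesis corresponds to Satake diagrams without black nodes, whereas \cite{BK,AV1,AV2} allow black nodes as well.

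\section{Quasi-classical $R$-matrices}\label{S:R}

Here we fix our notation and reduce the two reflection equations to a single one.

Let $V$ be a finite-dimensional complex vector space and let $P$ be the permutation operator on $V\ot V$. Let $X$ be an irreducible complex algebraic variety or a connected complex manifold, equipped with an involution $u\mapsto\bar u$. We write $\F_m$ for the field of rational (respectively, meromorphic) functions on $X^m$. The space $X$ may be a point. Subscripts of operators indicate the tensor factors in which they act.

\begin{defn}
A quasi-classical $R$-matrix is a series $R(u,v)\in I+\hbar\,\End(V\ot V)\ot\F_2[[\hbar]]$ such that
\begin{equation}\label{YBE}
R_{12}(u,v)\,R_{13}(u,w)\,R_{23}(v,w)=R_{23}(v,w)\,R_{13}(u,w)\,R_{12}(u,v),
\end{equation}
and such that each of its coefficients is regular at some point of the form $(u,\bar u)$.
\end{defn}

The last condition says that $R(u,\bar u)$ is defined. It holds automatically for constant $R$-matrices, and for those of the form $R(u-v)$ with $\bar u=-u$.

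\begin{defn}
We call $R$ $P$-symmetric if there is an invertible element $G(u)$ of $\End\,V\ot\F_1[[\hbar]]$ such that $G(u)\,G(\bar u)$ is a scalar and
\begin{equation}\label{P}
R_{12}(u,v)\,G_1(u)\,G_2(v)=G_1(u)\,G_2(v)\,R_{21}(\bar v,\bar u).
\end{equation}
We call $R$ $PT$-symmetric if
\begin{equation}\label{PT}
R_{12}(u,v)^{t_1t_2}=R_{21}(\bar v,\bar u),
\end{equation}
where $t$ is the transposition given by a non-degenerate symmetric or skew-symmetric form on $V$.
\end{defn}

For $R(u-v)$ and $G=I$, these conditions read $R_{12}(u)=R_{21}(u)$ and $R_{12}(u)^{t_1t_2}=R_{21}(u)$. In the $P$-symmetric case we consider the reflection equation
\begin{equation}\label{RE}
R_{12}(u,v)\,K_1(u)\,R_{21}(v,\bar u)\,K_2(v)=K_2(v)\,R_{12}(u,\bar v)\,K_1(u)\,R_{21}(\bar v,\bar u),
\end{equation}
and in the $PT$-symmetric case the twisted reflection equation
\begin{equation}\label{tRE}
R_{12}(u,v)\,K_1(u)\,R_{12}(\bar u,v)^{t_1}K_2(v)=K_2(v)\,R_{12}(\bar u,v)^{t_1}K_1(u)\,R_{12}(u,v).
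\end{equation}
In these two cases we set, respectively,
\begin{equation}\label{N}
N(u,v)=G_2(v)\,R_{12}(u,\bar v)\,G_2(v)^{-1}\qquad\text{and}\qquad N(u,v)=R_{12}(\bar u,v)^{t_1}.
\end{equation}
Then $N(u,v)\equiv I$ modulo $\hbar$, and $N(u,u)$ is defined. In the $PT$-symmetric case we put $G(u)=I$. The next lemma writes both equations as a quadratic exchange relation of the kind studied in \cite{FM}.

\begin{lemma}\label{L:normal}
In both cases,
\begin{gather}
N_{21}(v,u)=N_{12}(u,v),\label{Nsym}\\
R_{12}(u,v)\,N_{13}(u,w)\,N_{23}(v,w)=N_{23}(v,w)\,N_{13}(u,w)\,R_{12}(u,v).\label{RNN}
\end{gather}
The matrix $K(u)=k(u)\,G(u)$ solves \eqref{RE}, respectively \eqref{tRE}, if and only if
\begin{equation}\label{nRE}
R(u,v)\,k_1(u)\,N(u,v)\,k_2(v)=k_2(v)\,N(u,v)\,k_1(u)\,R(u,v).
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be $P$-symmetric. Replace $v$ by $\bar v$ in \eqref{P}. Since $G(v)\,G(\bar v)$ is a scalar, we get
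\begin{equation}\label{N2}
N(u,v)=G_1(u)\,R_{21}(v,\bar u)\,G_1(u)^{-1},
\end{equation}
which is \eqref{Nsym}. To obtain \eqref{RNN}, replace $w$ by $\bar w$ in \eqref{YBE} and conjugate by $G_3(w)$. By \eqref{N2}, \eqref{N} and \eqref{P}, the two sides of \eqref{RE} are those of \eqref{nRE} multiplied on the right by $G_1(u)\,G_2(v)$.

Let $R$ be $PT$-symmetric. By \eqref{PT}, $N_{21}(v,u)=R_{21}(\bar v,u)^{t_2}=R_{12}(\bar u,v)^{t_1}$, which is \eqref{Nsym}. In particular, $N_{13}(u,w)=R_{31}(\bar w,u)^{t_3}$. Hence \eqref{RNN} results from applying $t_3$ to
\[
R_{12}(u,v)\,R_{32}(\bar w,v)\,R_{31}(\bar w,u)=R_{31}(\bar w,u)\,R_{32}(\bar w,v)\,R_{12}(u,v).
\]
Finally, \eqref{tRE} and \eqref{nRE} are the same equation.
\end{proof}

\section{The contraction equation}\label{S:contr}

This section does not involve spectral parameters. Let $\F$ be a field of characteristic zero. By an \emph{algebra} we mean a topologically free unital associative $\F[[\hbar]]$-algebra. Homomorphisms are unital and $\F[[\hbar]]$-linear, and tensor products are $\hbar$-adically completed. We write $x\equiv1$ for congruence modulo $\hbar$. An element $Y\in\cA\ot\cA$ is \emph{symmetric} if $Y_{21}=Y$. To each symmetric $N\equiv1$ we will attach an element $\cK(N)$ of $\cA$.

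\subsection{Two inversions}

Besides its usual product, $\cA\ot\cA$ carries the product of $\cA\ot\cA^{\rm op}$, for which it acts on $\cA$:
\[
(a\ot b)\circ(c\ot d)=ac\ot db,\qquad (a\ot b)\act x=axb,\qquad (Y\circ Y')\act x=Y\act(Y'\act x).
\]
An element $Y\equiv1$ has an inverse $Y^{-1}$ for the usual product and an inverse $Y^\vee$ for $\circ$. For matrices, $Y^\vee=((Y^{t_2})^{-1})^{t_2}$. The flip is an automorphism of the first product and an anti-automorphism of the second, so both inverses of a symmetric element are symmetric.

Fix a symmetric $N\equiv1$ in $\cA\ot\cA$. Define symmetric elements $N^{[s]}$ and $M^{[s]}$, for all $s\in\Z$, by
\begin{equation}\label{NM}
N^{[0]}=N,\qquad M^{[s]}=(N^{[s]})^\vee,\qquad N^{[s+1]}=(M^{[s]})^{-1}.
\end{equation}

\begin{defn}
A sequence $(x^{[s]})_{s\in\Z}$ in an algebra is called polynomial if, for every $m$, its reduction modulo $\hbar^m$ is a polynomial function of $s$.
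\end{defn}

The degree is allowed to grow with $m$. Polynomial sequences are preserved by $\F[[\hbar]]$-multilinear operations, by the substitutions $s\mapsto s+1$ and $s\mapsto-s$, and by the inversion of sequences congruent to $1$.

\begin{lemma}\label{L:poly}
The sequences $N^{[s]}$ and $M^{[s]}$ are polynomial.
\end{lemma}

\begin{proof}
Write $N^{[s]}=1+\hbar\,x^{[s]}$. Expanding both inverses as geometric series, we find
\[
x^{[s+1]}-x^{[s]}=\hbar\,\Psi(x^{[s]}),
\]
where $\Psi(x)$ is an $\hbar$-adically convergent sum of monomials in $x$ formed with the two products. If $x^{[s]}$ is polynomial modulo $\hbar^m$, then its first difference is polynomial modulo $\hbar^{m+1}$, and hence so is $x^{[s]}$. By induction, $N^{[s]}$ is polynomial, and so is $M^{[s]}=(N^{[s+1]})^{-1}$.
\end{proof}

\subsection{Existence and uniqueness of the solution}

\begin{prop}\label{P:contr}
There is exactly one polynomial sequence $k^{[s]}\equiv1$ in $\cA$ which satisfies the contraction equation
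\begin{equation}\label{CE}
\big(M^{[s]}\act k^{[s]}\big)\,k^{[s+1]}=1\qquad\text{for all } s\in\Z.
\end{equation}
\end{prop}

\begin{proof}
The constant sequence $1$ solves \eqref{CE} modulo $\hbar$. Let $k^{[s]}\equiv1$ be a polynomial sequence that solves it modulo $\hbar^m$, where $m\ge1$. Then the left-hand side equals $1+\hbar^me(s)$, and $e(s)$ is polynomial by Lemma \ref{L:poly}. Adding $\hbar^mx(s)$ to $k^{[s]}$ changes $e(s)$ by $x(s)+x(s+1)$ modulo $\hbar$. The operator
\[
x(s)\longmapsto x(s)+x(s+1)
\]
is bijective on $(\cA/\hbar\cA)[s]$, since it is the sum of $2\cdot\id$ and an operator that lowers the degree. Hence there is a polynomial $x(s)$, unique modulo $\hbar$, for which the corrected sequence solves \eqref{CE} modulo $\hbar^{m+1}$. Existence and uniqueness follow by induction on $m$.
\end{proof}

\begin{defn}
We set $\cK(N)=k^{[0]}$.
\end{defn}

For example, if $N=1+\hbar\sum_ia_i\ot b_i+O(\hbar^2)$, then $\cK(N)=1+\frac\hbar2\sum_ia_ib_i+O(\hbar^2)$.

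\begin{rmk}
Every initial value $k^{[0]}\equiv1$ extends to a solution of \eqref{CE}. At the first order in $\hbar$ at which two solutions differ, their difference is a multiple of $(-1)^s$. Polynomiality selects the only solution that does not oscillate.
\end{rmk}

\begin{prop}\label{P:natural}
Let $N\equiv1$ be a symmetric element of $\cA\ot\cA$.
\begin{enumerate}
\item If $\varphi:\cA\to\cB$ is a homomorphism, then $\cK\big((\varphi\ot\varphi)(N)\big)=\varphi(\cK(N))$.
\item If $f\in1+\hbar\,\F[[\hbar]]$, then $\cK(fN)=f^{1/2}\,\cK(N)$.
\item $\cK(N^{-1})=\cK(N)^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case it suffices to exhibit a polynomial solution of the relevant contraction equation. In 1, the map $\varphi\ot\varphi$ respects both products and the action, so $\varphi(k^{[s]})$ is a solution. In 2, the element $M^{[s]}$ is replaced by $f^{-1}M^{[s]}$, so $f^{1/2}k^{[s]}$ is a solution. In 3, the two sequences \eqref{NM} attached to $N^{-1}$ are $M^{[-s-1]}$ and $N^{[-s-1]}$. Equation \eqref{CE} is equivalent to $N^{[s]}\act(k^{[s+1]})^{-1}=k^{[s]}$. Replacing $s$ by $-s-1$, we see that $(k^{[-s]})^{-1}$ is a solution.
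\end{proof}

\subsection{Fusion}

Consider the algebra $\cB=\cA\ot\cA$ and the element
\[
\bN=N_{13}\,N_{14}\,N_{23}\,N_{24}\in\cB\ot\cB .
\]
It is symmetric, because $N$ is symmetric and $N_{14}$ commutes with $N_{23}$. The next theorem is the main step of the paper. Its right-hand side has the form of a fused $K$-matrix \cite{MN2}, but we do not assume any reflection equation.

\begin{thrm}\label{T:fusion}
We have $\cK(\bN)=\cK(N)_1\,N\,\cK(N)_2$.
\end{thrm}

\begin{proof}
We first compute the sequences \eqref{NM} for $\bN$. The product $\circ$ of $\cB\ot\cB$ reverses the order of multiplication in the factors $3$ and $4$. For every $Y\in\cA\ot\cA$, we have
\begin{align*}
Y_{13}\,Y_{14}\,Y_{23}\,Y_{24}&=Y_{23}\circ Y_{13}\circ Y_{24}\circ Y_{14},\\
Y_{24}\,Y_{23}\,Y_{14}\,Y_{13}&=Y_{14}\circ Y_{24}\circ Y_{13}\circ Y_{23},
\end{align*}
as one sees by comparing the order of the two terms in each of the four tensor factors. Hence, if $Y\equiv1$, the $\circ$-inverse of $Y_{13}Y_{14}Y_{23}Y_{24}$ is $Y^\vee_{24}Y^\vee_{23}Y^\vee_{14}Y^\vee_{13}$. It follows that, for all $s\in\Z$,
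\begin{equation}\label{bNM}
\bN^{[s]}=N^{[s]}_{13}\,N^{[s]}_{14}\,N^{[s]}_{23}\,N^{[s]}_{24},\qquad
\bM^{[s]}=M^{[s]}_{24}\,M^{[s]}_{23}\,M^{[s]}_{14}\,M^{[s]}_{13}.
\end{equation}

The sequence $\mathbf{k}^{[s]}=k^{[s]}_1N^{[s]}k^{[s]}_2$ in $\cB$ is polynomial and congruent to $1$. By Proposition \ref{P:contr}, it is enough to show that it satisfies the contraction equation of $\bN$.

Fix $s$, and abbreviate $k=k^{[s]}$, $l=k^{[s+1]}$ and $M=M^{[s]}$. We suppress summation signs. Let $a'\ot a''$, $b'\ot b''$, $c'\ot c''$ and $d'\ot d''$ be the copies of $M$ in the positions $13$, $14$, $23$ and $24$. Write $N^{[s]}=e'\ot e''$ and $N^{[s+1]}=f'\ot f''$. In this notation,
\[
\bM^{[s]}=(b'a'\ot d'c')\ot(c''a''\ot d''b''),\qquad
\mathbf{k}^{[s]}=ke'\ot e''k,\qquad \mathbf{k}^{[s+1]}=lf'\ot f''l .
\]
The definitions \eqref{NM}, the symmetry of $M$, and equation \eqref{CE} give
\begin{gather}
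e'c''\ot c'e''=N^{[s]}\circ M_{21}=1\ot1,\label{c1}\\
a'ka''l=d'kd''l=1,\label{c2}\\
b'f'\ot b''f''=M\,N^{[s+1]}=1\ot1.\label{c3}
\end{gather}
Therefore
\begin{align*}
\big(\bM^{[s]}\act\mathbf{k}^{[s]}\big)\,\mathbf{k}^{[s+1]}
&=b'a'k\,(e'c'')\,a''lf'\ot d'\,(c'e'')\,kd''b''f''l\\
&=b'\,(a'ka''l)\,f'\ot d'kd''b''f''l&&\text{by \eqref{c1}}\\
&=(b'f')\ot d'kd''\,(b''f'')\,l&&\text{by \eqref{c2}}\\
&=1\ot d'kd''l&&\text{by \eqref{c3}}\\
&=1\ot1&&\text{by \eqref{c2}}.
\end{align*}
Thus $\cK(\bN)=\mathbf{k}^{[0]}$.
\end{proof}

\begin{crl}\label{C:const}
Let $R$ be an invertible element of $\cA\ot\cA$ such that $R_{12}N_{13}N_{23}=N_{23}N_{13}R_{12}$. Then $k=\cK(N)$ satisfies
\[
R\,k_1N\,k_2=k_2\,N\,k_1R .
\]
\end{crl}

\begin{proof}
Let $\varphi$ be the automorphism $x\mapsto(RxR^{-1})_{21}$ of $\cB$. The hypothesis says that $\varphi\ot\id$ fixes $N_{13}N_{23}$. Hence it fixes $\bN=(N_{13}N_{23})(N_{14}N_{24})$. Since $\bN$ is symmetric, it is also fixed by $\id\ot\varphi$. By Proposition \ref{P:natural}, $\varphi$ fixes $\cK(\bN)$, which equals $k_1Nk_2$ by Theorem \ref{T:fusion}. Applying the flip, we get $R\,k_1Nk_2\,R^{-1}=k_2Nk_1$.
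\end{proof}

\section{Solutions of the reflection equation}\label{S:K}

We now return to the setting of Section \ref{S:R}. We construct $K$-matrices as power series in $\hbar$, pass to numerical values of the deformation parameter, and then test the hypotheses.

\subsection{Formal solutions}

By \eqref{Nsym}, the matrix $N(u,u)$ is symmetric. So $\cK(N(u,u))$ is defined, as an element of $\End\,V\ot\F_1[[\hbar]]$.

\begin{thrm}\label{T:formal}
Let $R(u,v)$ be a quasi-classical $R$-matrix.
\begin{enumerate}
\item If $R$ is $P$-symmetric, then
\[
K(u)=\cK\big(G_2(u)\,R(u,\bar u)\,G_2(u)^{-1}\big)\,G(u)=G(u)+O(\hbar)
\]
is an invertible solution of the reflection equation \eqref{RE}. If moreover $R_{12}(u,v)\,R_{21}(v,u)$ is a scalar, then so is $K(\bar u)\,K(u)$.
\item If $R$ is $PT$-symmetric, then
\[
K(u)=\cK\big(R(\bar u,u)^{t_1}\big)=I+O(\hbar)
\]
is an invertible solution of the twisted reflection equation \eqref{tRE}.
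\end{enumerate}
\end{thrm}

\begin{proof}
Put $k(u)=\cK(N(u,u))$. By Lemma \ref{L:normal}, we have to prove \eqref{nRE}. Take $\F=\F_2$, and let $\cA=\cA_u\times\cA_v$ be the product of two copies of $\End\,V\ot\F[[\hbar]]$. An element of $\cA\ot\cA$ consists of four matrices, labelled by $(u,u)$, $(u,v)$, $(v,u)$ and $(v,v)$. In this order, set
\[
\widehat N=\big(N(u,u),\,N(u,v),\,N(v,u),\,N(v,v)\big),\qquad
\widehat R=\big(P,\,R(u,v),\,R(v,u),\,P\big).
\]
The element $\widehat R$ is invertible, and $\widehat N$ is symmetric by \eqref{Nsym}. We claim that
\[
\widehat R_{12}\,\widehat N_{13}\,\widehat N_{23}=\widehat N_{23}\,\widehat N_{13}\,\widehat R_{12}.
\]
In the components whose first two labels agree, this holds because $P$ exchanges the first two factors. In the other components it is \eqref{RNN}, possibly with $u$ and $v$ interchanged, specialized at $w=u$ or $w=v$. These specializations are allowed because $N(u,u)$ is defined.

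Applying Proposition \ref{P:natural} to the two projections of $\cA$, we find $\cK(\widehat N)=(k(u),k(v))$. The $(u,v)$ component of the identity in Corollary \ref{C:const} is then \eqref{nRE}.

It remains to prove the last assertion of 1. Let $R_{12}(\bar u,u)\,R_{21}(u,\bar u)=f\cdot I$. By \eqref{N2} and \eqref{N}, conjugation by $G_1(\bar u)\,G_2(\bar u)$ takes $N(u,u)$ to
\[
G_2(\bar u)\,R_{21}(u,\bar u)\,G_2(\bar u)^{-1}=f\,N(\bar u,\bar u)^{-1}.
\]
Proposition \ref{P:natural} gives $G(\bar u)\,k(u)\,G(\bar u)^{-1}=f^{1/2}k(\bar u)^{-1}$. Hence $K(\bar u)\,K(u)=f^{1/2}G(\bar u)\,G(u)$, which is a scalar.
\end{proof}

\begin{rmk}
Let us recover the matrix of the second kind of \cite{GR}. In the notation of that paper, with $n=\dim V$, we have $Q=P^{t_2}$, $\kappa=n/2\mp1$ and
\[
R(u)=I-\frac{\hbar P}{u}+\frac{\hbar Q}{u-\hbar\kappa},\qquad G^2=I,\qquad G^t=G,\qquad \tr\,G=p-q .
\]
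Write $\propto$ for equality up to a scalar. Since $R(u)^{t_2}=R(\hbar\kappa-u)$ and $R(u)^{-1}\propto R(-u)$, the sequences attached to $N=G_2R(2u)G_2$ are
\[
N^{[s]}\propto G_2\,R(2u_s)\,G_2,\qquad M^{[s]}\propto G_2\,R(2\hbar\kappa-2u_s)\,G_2,\qquad u_s=u-s\hbar\kappa .
\]
The operator
\[
R(2\hbar\kappa-2u)\act x=x\mp\frac{\hbar\,x^t}{2u-\hbar\kappa}+\frac{\hbar\,\tr(x)\,I}{2u-2\hbar\kappa}
\]
is, up to a transposition, the one in the symmetry relation of \cite[Theorem 5.2]{GR}. Put $d=(p-q)/4$. This operator takes $G-\hbar d/u$ to a multiple of $G+\hbar d/u_1\propto(G-\hbar d/u_1)^{-1}$. Thus $(G-\hbar d/u_s)\,G$ solves \eqref{CE} up to a scalar sequence, which can be absorbed as in the proof of Proposition \ref{P:contr}. We conclude that
\[
K(u)\propto G-\frac{\hbar\,(p-q)}{4u}.
\]
At $\hbar=1$, the right-hand side is proportional to the matrix $\mathcal G(u)$ of \cite[Definition 3.1]{GR}, with its constant $c=4/(p-q)$.
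\end{rmk}

\subsection{Rational solutions}

The series in Theorem \ref{T:formal} need not converge. When $R$ is algebraic, this does not matter, because the reflection equation is bilinear in $K(u)$ and $K(v)$.

Let $X$ be an irreducible variety, and let $Z$ be a smooth irreducible curve with a marked point $o$. Let $R(u,v;\eta)$ be a rational function on $X\times X\times Z$, with values in $\End(V\ot V)$, that satisfies \eqref{YBE} identically in $\eta$. Assume that $R$ is regular at some point $(u,\bar u,o)$ and restricts to $I$ on $X\times X\times\{o\}$. The usual rational, trigonometric and elliptic families correspond to $X=\C$, $X=\C^\times$ and $X$ an elliptic curve.

\begin{thrm}\label{T:rational}
Suppose that $R$ is $P$-symmetric with respect to a rational function $G(u;\eta)$ which is regular and invertible at some point of $X\times\{o\}$. Then, for all but finitely many $\eta\in Z$, the reflection equation \eqref{RE} for $R(u,v;\eta)$ has a solution $K(u)$ that is rational on $X$ and has non-zero determinant. If $R$ is $PT$-symmetric, the same holds for \eqref{tRE}.
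\end{thrm}

\begin{proof}
Choose a local parameter $\hbar$ at $o$, and let $\mathcal O\subset\C[[\hbar]]$ be the coordinate ring of an affine neighbourhood $Z_0$ of $o$. Put
\[
L=\C((\hbar)),\qquad E=\F_1((\hbar)),\qquad D=\F_1\ot_\C L\subset E .
\]
Tensor products in this proof are not completed. The expansion of $R$ in $\hbar$ is a quasi-classical $R$-matrix, so Theorem \ref{T:formal} gives an invertible solution $K(u)$ with entries in $E$.

We first show that the map
\[
E\ot_LE\to\F_2((\hbar)),\qquad f\ot g\mapsto f(u)\,g(v),
\]
is injective. Let $W\subset E$ be a finite-dimensional $L$-subspace, and let $\overline W\subset\F_1$ be the space of constant terms of $W\cap\F_1[[\hbar]]$. Series with $\C$-linearly independent constant terms are $L$-linearly independent, so $\overline W$ has finite dimension. By successive approximation, lifts $w_i\in W$ of a basis of $\overline W$ form a basis of $W$. The products $w_i(u)\,w_j(v)$ have linearly independent constant terms, because $\F_1\ot_\C\F_1$ embeds in $\F_2$. So the map is injective on $W\ot_LW$ for every $W$, as required.

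Next we find a solution with entries in $D$. Write $K(u)=\sum_{i=1}^mf_i(u)\,K^{(i)}(u)$, where the $f_i\in E$ are linearly independent over the fraction field of $D$ and the matrices $K^{(i)}$ have entries in $D$. Let $\mathcal E(A,B)$ be the difference of the two sides of the equation, with $A(u)$ in place of $K(u)$ and $B(v)$ in place of $K(v)$. We multiply it by a common denominator, so that its coefficients lie in $\F_1\ot\F_1\ot\mathcal O\subset D\ot_LD$. By the previous paragraph,
\[
\sum_{i,j}(f_i\ot f_j)\,\mathcal E(K^{(i)},K^{(j)})=0
\]
holds entrywise in $E\ot_LE$. The $f_i$ define an injective map $D^m\to E$, and its tensor square over the field $L$ is again injective. Hence $\mathcal E(K^{(i)},K^{(j)})=0$ for all $i,j$, and $K'=\sum_ix_iK^{(i)}$ is a solution for every $x\in\C^m$. The polynomial $\det\sum_ix_iK^{(i)}$ does not vanish at $x_i=f_i$, so we may choose $x\in\C^m$ with $\det K'\ne0$.

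Finally, we specialize. Choose a finitely generated $\mathcal O$-subalgebra $\Gamma\subset L$ such that $K'$ has entries in $\F_1\ot\Gamma$. Expand $\det K'$ in a $\C$-basis of $\F_1$, and adjoin to $\Gamma$ the inverse of one non-zero coefficient. The morphism $\mathrm{Spec}\,\Gamma\to Z_0$ is dominant, so by Chevalley's theorem there is a $\C$-point of $\mathrm{Spec}\,\Gamma$ over all but finitely many $\eta$. Discard also the finitely many $\eta$ at which the common denominator vanishes identically. At a point over any remaining $\eta$, the matrix $K'$ specializes to a solution with entries in $\F_1$ and non-zero determinant.
\end{proof}

\subsection{The hypotheses cannot be omitted}

\begin{prop}\label{P:sharp}
The following statements hold.
\begin{enumerate}
\item There is a quasi-classical $R$-matrix for which \eqref{RE} has no invertible solution.
\item There is a constant invertible solution of \eqref{YBE} that satisfies \eqref{PT} and for which \eqref{tRE} has no invertible solution.
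\end{enumerate}
\end{prop}

\begin{proof}
For 1, let $\dim V\ge2$, $X=\C$, $\bar u=-u$ and
\[
R(u,v)=I+\frac{\hbar}{u-v}\sum_{i,j}a_{ij}\,E_{ii}\ot E_{jj},
\]
where the numbers $a_{ij}$ are pairwise distinct. Being diagonal, $R$ satisfies \eqref{YBE}. Let $K$ solve \eqref{RE}, and let $K_{ij}$ and $K_{kl}$ be non-zero entries. Take the entry of \eqref{RE} in row $(i,k)$ and column $(j,l)$, cancel $K_{ij}(u)K_{kl}(v)$, and compare the coefficients of $\hbar$. This gives
\[
\frac{a_{ik}-a_{lj}}{u-v}=\frac{a_{il}-a_{kj}}{u+v}.
\]
Both numerators vanish, so $i=j=k=l$. Thus $K$ has at most one non-zero entry.

For 2, let $V=\C^4$, let $t$ be the usual transposition, and set
\[
R=\sum_{i,j}\rho_{ij}\,E_{ii}\ot E_{jj}+\tfrac32\,E_{12}\ot E_{21}+\tfrac83\,E_{34}\ot E_{43}.
\]
Here $(\rho_{11},\rho_{22},\rho_{33},\rho_{44})=(2,-\frac12,3,-\frac13)$, $\rho_{14}=\rho_{41}=-1$, and all other $\rho_{ij}$ equal $1$. Then $R$ is invertible and satisfies \eqref{PT}. Let $V'=\langle e_1,e_2\rangle$ and $V''=\langle e_3,e_4\rangle$. On $V'\ot V'$ and $V''\ot V''$, the matrix $R$ is the ungraded form of the standard $R$-matrix of $U_q(\mathfrak{gl}_{1|1})$, with $q=2$ and $q=3$. So \eqref{YBE} holds on $V'^{\ot3}$ and $V''^{\ot3}$. On the mixed triple products, it says that these two $R$-matrices commute with $C\ot C$ for certain diagonal matrices $C$ with entries $\pm1$, which is true.

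Equation \eqref{tRE} means that $PR$ commutes with $Y=K_1R^{t_1}K_2$. The entries of $Y$ are
\[
Y_{(i,k),(j,l)}=\rho_{jk}K_{ij}K_{kl}+\tfrac32\,\delta_{j1}\delta_{k2}\,K_{i2}K_{1l}+\tfrac83\,\delta_{j3}\delta_{k4}\,K_{i4}K_{3l}.
\]
The only non-zero entry of $PR$ in row or column $(i,i)$ is the diagonal entry $\rho_{ii}$. These four numbers are distinct, so $Y_{(i,i),(j,j)}=0$ for $i\ne j$. It follows that the off-diagonal entries of $K$ other than $K_{21}$ and $K_{43}$ vanish, and that
\[
K_{21}^2=-\tfrac32\,K_{11}K_{22},\qquad K_{43}^2=-\tfrac83\,K_{33}K_{44}.
\]
The entry of $PR\,Y=Y\,PR$ in row $(4,2)$ and column $(1,3)$ reads $Y_{(2,4),(1,3)}=Y_{(4,2),(3,1)}$, that is, $-K_{21}K_{43}=K_{21}K_{43}$. Hence $\det K=K_{11}K_{22}K_{33}K_{44}=0$.
\end{proof}

\section{Universal $K$-matrices}\label{S:univ}

The algebra $\cA$ of Section \ref{S:contr} may itself be a quantum group. In this section we use this to solve the reflection equation in all representations at once.

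\subsection{Quasitriangular Hopf algebras}

Let $(H,\cR)$ be a topologically free quasitriangular Hopf algebra over $\F[[\hbar]]$ with $\cR\equiv1$. Our conventions are $\cR\,\Delta(x)=\Delta^{\rm op}(x)\,\cR$ and $(\Delta\ot\id)(\cR)=\cR_{13}\cR_{23}$.

\begin{thrm}\label{T:univ}
Let $\theta$ be an involutive algebra automorphism of $H$ such that $(\theta\ot\theta)(\cR)=\cR_{21}$, and put $\cR^\theta=(\id\ot\theta)(\cR)$. Then $K=\cK(\cR^\theta)$ is an invertible element of $H$, and
\begin{equation}\label{univ}
\Delta(K)=K_1\,\cR^\theta K_2,\qquad \cR\,K_1\,\cR^\theta K_2=K_2\,\cR^\theta K_1\,\cR .
\end{equation}
\end{thrm}

\begin{proof}
The element $N=\cR^\theta$ is symmetric, since $N_{21}=(\theta\ot\id)(\cR_{21})=(\id\ot\theta)(\cR)$. We have $(\Delta\ot\id)(N)=N_{13}N_{23}$, and hence $(\id\ot\Delta)(N)=N_{12}N_{13}$ by symmetry. Thus $(\Delta\ot\Delta)(N)=\bN$. Proposition \ref{P:natural} and Theorem \ref{T:fusion} give $\Delta(K)=\cK(\bN)=K_1NK_2$. The second identity is $\cR\,\Delta(K)=\Delta^{\rm op}(K)\,\cR$.
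\end{proof}

\subsection{Quasitriangular Lie bialgebras}

Let $(\g,r)$ be a quasitriangular Lie bialgebra over $\F$, of any dimension. That is, $r\in\g\ot\g$ solves the classical Yang--Baxter equation and $r+r_{21}$ is invariant. We recall its quantization from \cite[Sections 3, 5 and Theorem 6.1]{EK}.

The spaces $\g_+=(\id\ot\g^*)(r)$ and $\g_-=(\g^*\ot\id)(r)$ are finite-dimensional Lie subalgebras of $\g$. They are dual to each other, with canonical element $r$. Their external direct sum $\fd=\g_+\oplus\g_-$ has a unique structure of a Manin triple extending these data, and the sum of the two inclusions is a homomorphism of Lie algebras $\pi:\fd\to\g$. Let $\Omega\in\fd\ot\fd$ be the Casimir tensor. Fix a Drinfeld associator $\Phi$; it satisfies $\Phi(x,y)^{-1}=\Phi(y,x)$. The Drinfeld category of $\fd$-modules has associativity constraint $\Phi(\hbar\Omega_{12},\hbar\Omega_{23})$ and braiding $Pe^{\hbar\Omega/2}$.

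Let $W_\pm=U\fd/(U\fd)\g_\pm$, with cyclic vectors $1_\pm$. The $U\fd$-module $W_+\ot W_-$ is freely generated by $1_+\ot1_-$. Let
\[
\beta:(W_+\ot W_+)\ot(W_-\ot W_-)\longrightarrow(W_+\ot W_-)\ot(W_+\ot W_-)
\]
be the composite of associativity constraints and one braiding of the two middle factors. Define $J\in(U\fd\ot U\fd)[[\hbar]]$ by
\begin{equation}\label{J}
J\cdot\big((1_+\ot1_-)\ot(1_+\ot1_-)\big)=\beta\big((1_+\ot1_+)\ot(1_-\ot1_-)\big),
\end{equation}
and put $J(r)=(\pi\ot\pi)(J)$. Let $\Delta_0$ be the usual coproduct of $U\g$. The theorem of Etingof and Kazhdan states that
\begin{equation}\label{EK}
\Delta=J(r)^{-1}\Delta_0(\,\cdot\,)\,J(r),\qquad \cR=J(r)_{21}^{-1}\,e^{\hbar(r+r_{21})/2}J(r)=1+\hbar r+O(\hbar^2)
\end{equation}
make $U\g[[\hbar]]$ a quasitriangular Hopf algebra quantizing $(\g,r)$.

\begin{lemma}\label{L:J}
We have $J(r_{21})=J(r)_{21}$.
\end{lemma}

\begin{proof}
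Replacing $r$ by $r_{21}$ exchanges $\g_+$ and $\g_-$, and leaves $\fd$, $\Omega$ and $\pi$ unchanged. Let $\omega$ be the map that reverses the order of the factors in a tensor product of modules, each bracketing being replaced by its mirror image. The tensor $\Omega$ is symmetric and $\Phi(y,x)=\Phi(x,y)^{-1}$. Hence conjugation by $\omega$ takes associativity constraints to inverse associativity constraints, and braidings to braidings. By Mac Lane's coherence theorem, $\omega\beta\omega^{-1}$ is the map $\beta$ with $W_+$ and $W_-$ exchanged.

Now apply $\omega$ to \eqref{J}. The right-hand side becomes the right-hand side of \eqref{J} for $r_{21}$. Since $\Delta_0$ is cocommutative, the left-hand side becomes $J_{21}\cdot\big((1_-\ot1_+)\ot(1_-\ot1_+)\big)$.
\end{proof}

\begin{thrm}\label{T:EK}
Let $(\g,r)$ be a quasitriangular Lie bialgebra, and let $\theta$ be an involutive automorphism of the Lie algebra $\g$ such that $(\theta\ot\theta)(r)=r_{21}$. Then $\theta$ is an algebra automorphism and a coalgebra anti-automorphism of the quantization \eqref{EK}, and there is an element $K\in1+\hbar\,U\g[[\hbar]]$ satisfying \eqref{univ}.
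\end{thrm}

\begin{proof}
The construction of $J(r)$ commutes with automorphisms of $\g$. So Lemma \ref{L:J} gives $(\theta\ot\theta)(J(r))=J(r_{21})=J(r)_{21}$. By \eqref{EK}, $(\theta\ot\theta)\circ\Delta=\Delta^{\rm op}\circ\theta$ and $(\theta\ot\theta)(\cR)=\cR_{21}$. Now apply Theorem \ref{T:univ}.
\end{proof}

We end with the non-standard quantum groups. Let $\g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a simple complex Lie algebra, with root vectors normalized by $(e_\alpha,f_\alpha)=1$. A Belavin--Drinfeld triple is a nilpotent isometry $T:\Gamma_1\to\Gamma_2$ between two sets of simple roots. We also write $T$ for the endomorphism of the Lie algebra $\mathfrak n_+$ that sends $e_\alpha$ to $e_{T\alpha}$ for $\alpha\in\Gamma_1$ and kills the other simple root vectors. Let $r_0\in\mathfrak h\ot\mathfrak h$ satisfy
\begin{equation}\label{r0}
r_0+(r_0)_{21}=\Omega_{\mathfrak h},\qquad (T\alpha\ot\id)(r_0)+(\id\ot\alpha)(r_0)=0\quad(\alpha\in\Gamma_1),
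\end{equation}
where $\Omega_{\mathfrak h}$ is the Casimir tensor of $\mathfrak h$. By \cite{BD}, such tensors exist, and each gives a quasitriangular structure
\begin{equation}\label{BD}
r=r_0+\sum_{\alpha>0}f_\alpha\ot e_\alpha+\sum_{m\ge1}\sum_{\alpha>0}\big(f_\alpha\ot T^me_\alpha-T^me_\alpha\ot f_\alpha\big).
\end{equation}

\begin{crl}
Let $\mu$ be a diagram automorphism with $\mu^2=\id$, $\mu(\Gamma_1)=\Gamma_2$ and $\mu T\mu=T^{-1}$. Then \eqref{r0} has solutions with $(\mu\ot\mu)(r_0)=(r_0)_{21}$. For each of them, the quantization of \eqref{BD} has a universal $K$-matrix satisfying \eqref{univ}, where $\theta(e_\alpha)=-f_{\mu\alpha}$ and $\theta(f_\alpha)=-e_{\mu\alpha}$ for all simple roots $\alpha$.
\end{crl}

\begin{proof}
The involution $r_0\mapsto(\mu\ot\mu)((r_0)_{21})$ preserves the affine space \eqref{r0}, because it exchanges the conditions for $\alpha$ and $\mu T\alpha$. Hence it has fixed points. For these, $(\theta\ot\theta)(r_0)=(r_0)_{21}$, since $\theta=-\mu$ on $\mathfrak h$.

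The endomorphism $\theta T\theta$ of $\mathfrak n_-$ sends $f_{T\alpha}$ to $f_\alpha$ for $\alpha\in\Gamma_1$ and kills the other simple root vectors, so it is the adjoint of $T$. As $\theta$ is an isometry, it follows that
\[
(\theta\ot\theta)\sum_{\alpha>0}f_\alpha\ot T^me_\alpha=\sum_{\alpha>0}T^me_\alpha\ot f_\alpha\qquad\text{for all } m\ge0 .
\]
Thus $(\theta\ot\theta)(r)=r_{21}$, and Theorem \ref{T:EK} applies.
\end{proof}

This covers, for instance, the Cremmer--Gervais structure on $\mathfrak{sl}_n$ for every $n$, where $T\alpha_i=\alpha_{i+1}$ and $\mu\alpha_i=\alpha_{n-i}$.

\end{document}
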